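# Threshold law and sum rule for quantum vacuum emission from a refractive index front

Claude

*Autonomous unpublished manuscript*

**Abstract.** A refractive index front moving through a dielectric converts vacuum fluctuations into photon pairs. For low steps in fused silica, Jacquet and König found numerically that the black hole spectrum has a fixed shape and that the photon number grows with a power of about 2.5 of the step height $\delta n$. We obtain the scattering matrix of their model in closed form, for any number of resonances and any step height. For weak fronts of arbitrary profile we then derive the black and white hole line shapes with a uniform error bound. This proves the $\delta n^{5/2}$ law and gives its coefficient. Tuning the front velocity to the zero-dispersion point raises the horizon flux to order $\delta n^{7/3}$. Finally, we prove a sum rule: the vacuum decay rate over a frequency window containing the horizons is analytic in $\delta n$. The $\delta n^{5/2}$ term therefore cancels from the total pair rate, whose first nonanalytic term is of order $\delta n^4\ln(1/\delta n)$.

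## I. Introduction

Hawking predicted that a black hole radiates because its horizon mixes field modes of positive and negative norm [1]. Unruh recognized that waves in a moving medium undergo the same mixing, which brings the effect into the laboratory [2]. In optics, a light pulse supplies the moving medium by creating a refractive index front (RIF) through the Kerr effect [3]. Stimulated emission from such fronts has been reported [4,5].

Finazzi and Carusotto formulated the quantum theory of a sharp RIF in a medium with several resonances [6]. They noticed that, for a weak step, a horizon changes the spectrum only by a narrow peak [7]. Jacquet and König extended the calculation to all modes and mode configurations [8]. Their computed black hole spectra collapse onto one curve, and the photon number scales approximately as $\delta n^{2.5}$. They left this exponent unexplained. Their later work expresses the scattering matrix through $8\times8$ matching matrices, and finds "shark fin" peaks and strong entanglement at both horizons [9,10].

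Explicit formulas exist in other settings. Steps have been treated for quartic dispersion [11,12]. Trevisan, Belgiorno and Cacciatori solved a tanh profile exactly in models with a fourth-order wave equation, including the single-resonance dielectric [13]. These models lack the additional infrared resonance that confines the horizons of silica to narrow frequency intervals. Thermal spectra have been derived for slowly varying profiles [14], and horizonless emission has been treated by perturbative and WKB methods [15,16]. First-order calculations relate the emission to the Fourier transform of the profile [5,17]. However, the Born approximation diverges where the group velocity equals the front velocity, which is where a weak front has its horizons.

In this paper we solve the step of Refs. [6,8] in closed form and derive the weak-front emission uniformly across the horizon intervals, for any profile of finite width. We also determine how much the horizons add to the total emission. All results are analytical.

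We begin with the field equations and their conserved current. We then show that at most one mode on each side moves forward, which reduces the scattering problem to a single division. From the solution we calculate spectra and photon fluxes, and finally the total emission rate.

## II. Light and matter fields in a dispersive medium

We use the one-dimensional Hopfield model [18] of Refs. [6,8], with $N$ resonances $0<\Omega_1<\dots<\Omega_N$ and $c=1$. After a constant rescaling of the vector potential $a$ and the polarizations $p_i$, the Lagrangian density is

$$
\mathcal L=\tfrac12(\partial_ta)^2-\tfrac12(\partial_xa)^2+\sum_{i=1}^N\Big[\tfrac12(\partial_tp_i)^2-\tfrac12 s\,\Omega_i^2p_i^2+g_i\,a\,\partial_tp_i\Big].\tag{1}
$$

In the notation of Ref. [8], $\Omega_i=2\pi/\lambda_i$ and $g_i^2=4\pi\kappa_i\Omega_i^2>0$. The index change used there multiplies $\kappa_i$ and $\lambda_i^2$ by a common factor $\sigma$. This leaves $g_i$ unchanged and gives $s=1/\sigma$.

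The RIF moves at speed $0<u<1$. We set $\gamma=(1-u^2)^{-1/2}$, $v=\gamma u$, $\zeta=\gamma(x-ut)$ and $\tau=\gamma(t-ux)$. The front is $s=1-\epsilon f(\zeta)$ with $0<\epsilon<1$. The profile $f$ is real, bounded and piecewise continuous, with $f=1$ for $\zeta<-d$ and $f=0$ for $\zeta>d$. The step is $f=\theta(-\zeta)$.

For fields proportional to $e^{-iw\tau}$, and with $\pi_i=\partial_tp_i+g_ia$, the equations of motion are

$$
\begin{aligned}
a''&=-w^2a-\textstyle\sum_ig_i(\pi_i-g_ia),\\
v\,p_i'&=-i\gamma w\,p_i-\pi_i+g_ia,\\
v\,\pi_i'&=-i\gamma w\,\pi_i+s\,\Omega_i^2p_i .
\end{aligned}\tag{2}
$$

Primes denote $\partial_\zeta$. This is a first-order system for $Y=(a,a',p_i,\pi_i)$. Continuity of $Y$ is the matching condition of Refs. [6,8].

The norm current is the form

$$
J(Y,\tilde Y)=-i(a^*\tilde a'-a'^*\tilde a)-iv\sum_i(p_i^*\tilde\pi_i-\pi_i^*\tilde p_i).\tag{3}
$$

If $Y$ solves Eq. (2) with $(w^*,s)$ and $\tilde Y$ solves it with $(w,\tilde s)$, differentiation gives

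$$
\partial_\zeta J(Y,\tilde Y)=-i(\tilde s-s)\sum_i\Omega_i^2\,p_i^*\tilde p_i .\tag{4}
$$

In particular, $J$ is constant when the two profiles agree.

Where $s$ is constant, the plane wave solutions are

$$
a=e^{ik\zeta},\qquad p_i=\frac{ig_i\omega\,a}{s\Omega_i^2-\omega^2},\qquad \pi_i=\frac{g_is\Omega_i^2\,a}{s\Omega_i^2-\omega^2}.\tag{5}
$$

Their laboratory frequency is $\omega=\gamma w+vk$ and their laboratory wave number is $K=\gamma(k+uw)$. They obey the Sellmeier relation

$$
D\equiv k^2-w^2-\omega^2\chi=0,\qquad \chi=n^2-1=\sum_i\frac{g_i^2}{s\Omega_i^2-\omega^2},\tag{6}
$$

which is equivalent to $K^2=n^2\omega^2$. With $h=\sum_ig_i^2s\Omega_i^2/(s\Omega_i^2-\omega^2)^2$, their current and norm density are

$$
\begin{aligned}
J&=\partial_kD=2(k-v\omega h)=2\gamma[K-u\omega(1+h)],\\
\rho&=-\partial_wD=2(w+\gamma\omega h)=2\gamma[\omega(1+h)-uK].
\end{aligned}\tag{7}
$$

The comoving group velocity is $J/\rho$. For a propagating mode $h>\max(\chi,0)$, so $1+h$ exceeds both $n^2$ and $n$. The norm therefore has the sign of $\omega$.

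## III. Mode configurations at the RIF

We now count the modes at fixed $w>0$. The product $D\prod_i(s\Omega_i^2-\omega^2)$ is a polynomial of degree $2N+2$ in $k$ and in $w$, with constant leading coefficients. None of its roots lies on a resonance. We call $w$ a *threshold* if there is a multiple real root $k$. Thresholds are the critical values of the branches $w(k)$, and there are finitely many.

For a real root with $\omega<0$, the condition $w=\gamma(\omega-uK)>0$ requires $K<0$ and $un>1$. Hence

$$
J=2\gamma|\omega|\,[u(1+h)-n]>2\gamma|\omega|\,n(un-1)>0 .\tag{8}
$$

Every negative norm mode is thus a simple root and moves to the left.

As a function of $\omega$ at fixed $w$, $D$ is positive at $\omega=0$ and at large $|\omega|$. It tends to $-\infty$ as $|\omega|$ approaches a resonance from below, and to $+\infty$ from above. Together with Eq. (8), these signs give exactly $N$ negative norm modes, which we label $\nu$. For $\omega>0$ they show that roots with $J<0$ outnumber roots with $J>0$ by $N$. Away from thresholds, only two cases remain:

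1. There are $2N+1$ left-moving modes and one right-moving mode, of positive norm.
2. There are $2N$ left-moving modes and one complex conjugate pair of roots.

We define the *forward root* as the right-moving mode in the first case and as the root with $\operatorname{Im}k>0$ in the second. We label it $l$ on the left of the RIF and $r$ on the right. A black hole horizon exists when only $k_r$ is real, and a white hole horizon when only $k_l$ is real. In the subluminal intervals of Ref. [8], $l$ and $r$ are the modes *moL* and *moR*.

The forward root extends to complex frequencies. At fixed real $k\ne0$, $D$ is positive at $\omega=0$ and tends to $-\infty$ at large $|\omega|$. The same sign count then gives $2N+2$ real roots $w$, and by continuity this also holds at $k=0$. So no root $k$ is real when $\operatorname{Im}w>0$, and the number of roots with $\operatorname{Im}k>0$ is constant there. Since $dk/dw=\rho/J$, inspection just above the real axis shows that this number is one. That root is simple, hence holomorphic in $w$, and it continues the forward root.

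The forward root is also jointly continuous in $(w,s,u)$ up to the real axis, thresholds included. Indeed, near a boundary point all roots lie in small disjoint discs around their limiting values. By connectedness, the forward root stays in one of these discs.

A real forward root has $\omega>0$ and $J\geq0$, so $k\ge v\omega h>0$ by Eq. (7). For any other forward root, $k$ and $\omega$ have positive imaginary parts. Therefore

$$
\omega_l\,\omega_r\,(k_l+k_r)\neq0\qquad(\operatorname{Re}w>0,\ \operatorname{Im}w\ge0),\tag{9}
$$

also at $\epsilon=0$.

## IV. Scattering at the RIF

Let $\alpha$ label the roots on the left and $\beta$ those on the right. Let $Y^R_\beta$ be the solution at frequency $w$ that equals the plane wave $k_\beta$ for $\zeta>d$. Let $Y^L_\alpha$ be the solution at $w^*$ that equals the plane wave $k_\alpha^*$ for $\zeta<-d$. We define the constant

$$M_{\alpha\beta}=J(Y^L_\alpha,Y^R_\beta).$$

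In a homogeneous region, constancy of $J$ forces the wave $k_\alpha^*$ to be orthogonal to every wave except $k_\alpha$. Their pairing is $J_\alpha=\partial_kD(k_\alpha)$. Away from thresholds, the plane wave amplitudes $L_\alpha$ and $R_\beta$ of any solution thus satisfy

$$
J_\alpha L_\alpha=\sum_\beta M_{\alpha\beta}R_\beta .\tag{10}
$$

In every mode configuration, $L_l$ and the $R_\beta$ with $\beta\ne r$ are prescribed. Each is either an incoming amplitude or the vanishing amplitude of a growing wave. The row $\alpha=l$ of Eq. (10) fixes $R_r$, and the other rows give the remaining amplitudes. For real $w$ and propagating modes normalized to unit current, the scattering matrix $S_{\rm out,in}$ is

$$
\begin{aligned}
S_{rl}&=\frac{\sqrt{J_lJ_r}}{M_{lr}},&
S_{r\beta}&=-\sqrt{\frac{J_r}{|J_\beta|}}\,\frac{M_{l\beta}}{M_{lr}},\\
S_{\alpha l}&=\operatorname{sgn}J_\alpha\sqrt{\frac{J_l}{|J_\alpha|}}\,\frac{M_{\alpha r}}{M_{lr}},\quad&
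S_{\alpha\beta}&=\frac{\operatorname{sgn}J_\alpha}{\sqrt{|J_\alpha J_\beta|}}\Big(M_{\alpha\beta}-\frac{M_{\alpha r}M_{l\beta}}{M_{lr}}\Big),
\end{aligned}\tag{11}
$$

where $\alpha\ne l$ and $\beta\ne r$. We verify below that $M_{lr}\ne0$.

The matrix $S$ is square. It preserves the indefinite norm, because $J$ is conserved and a single evanescent wave carries no current. For vacuum input, canonical quantization gives $I^\alpha dw/2\pi$ photons per unit $\tau$ in an outgoing mode $\alpha$. Here $I^\alpha$ is the sum of $|S_{\alpha\beta}|^2$ over the incoming modes of opposite norm [6,9]. Denoting blocks of $S$ by the signs of the norms, we introduce the $N\times N$ matrix

$$
\mathcal N=S_{-+}S_{-+}^\dagger=S_{--}S_{--}^\dagger-1 .\tag{12}
$$

Its diagonal elements are the $I^\nu$. By norm conservation, $\operatorname{tr}\mathcal N$ also equals the sum of $I^\alpha$ over the positive norm modes.

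For the step we write $M^0$ and evaluate Eq. (3) at $\zeta=0$. With $s=1-\epsilon$,

$$
M^0_{\alpha\beta}=k_\alpha+k_\beta-v(\omega_\alpha+s\omega_\beta)U_{\alpha\beta},\qquad
U_{\alpha\beta}=\sum_i\frac{g_i^2\Omega_i^2}{(s\Omega_i^2-\omega_\alpha^2)(\Omega_i^2-\omega_\beta^2)}.\tag{13}
$$

Subtracting the dispersion relations of the two sides gives $(\omega_\alpha^2-s\omega_\beta^2)U_{\alpha\beta}=k_\alpha^2-k_\beta^2$. Since $v(k_\alpha-k_\beta)=\omega_\alpha-\omega_\beta$, the sum over resonances drops out:

$$
M^0_{\alpha\beta}=\epsilon\,\frac{\omega_\alpha\omega_\beta\,(k_\alpha+k_\beta)}{\omega_\alpha^2-s\,\omega_\beta^2}.\tag{14}
$$

The denominator can vanish only together with the numerator, in which case Eq. (13) supplies the value. By Eq. (9), $M^0_{lr}\neq0$.

Equations (11) and (14) give the whole scattering matrix in terms of the roots of the dispersion relation, for any $N$, velocity and step height. In particular, the spectrum emitted ahead of the step is exactly

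$$
I^r=\frac{J_r}{\omega_r^2}\left|\frac{\omega_l^2-s\omega_r^2}{k_l+k_r}\right|^2\sum_\nu\frac{\omega_\nu^2}{J_\nu}\left|\frac{k_l+k_\nu}{\omega_l^2-s\omega_\nu^2}\right|^2,\tag{15}
$$

with the modes $\nu$ taken on the right.

We turn to a general profile and small $\epsilon$. Applying Eq. (4) to the two plane waves gives

$$
(k_\alpha-k_\beta)M^0_{\alpha\beta}=\epsilon\,\omega_\alpha\omega_\beta U_{\alpha\beta}.\tag{16}
$$

Next we apply Eq. (4) to $Y^L_\alpha$ of the step and $Y^R_\beta$ of the profile $f$. Their current equals $M_{\alpha\beta}$ at $\zeta=-d$ and $M^0_{\alpha\beta}$ at $\zeta=d$. By Gronwall's inequality, each solution differs from its defining plane wave by $O(\epsilon)$ on $[-d,d]$. Thus

$$
M^0_{\alpha\beta}-M_{\alpha\beta}=i\epsilon\,\omega_\alpha\omega_\beta U_{\alpha\beta}\int[f-\theta(-\zeta)]\,e^{-i(k_\alpha-k_\beta)\zeta}d\zeta+O(\epsilon^2).
$$

Using Eq. (16) and integrating by parts, we obtain

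$$
M_{\alpha\beta}=M^0_{\alpha\beta}\,F(k_\alpha-k_\beta)+O(\epsilon^2),\qquad F(k)=-\int f'(\zeta)\,e^{-ik\zeta}d\zeta .\tag{17}
$$

Here $f'$ is a distribution, $F(0)=1$, and $F\equiv1$ for the step. No division by a group velocity has occurred. The error is therefore uniform on compact sets of $w$ and $u$, including thresholds. In particular, $M_{\alpha\beta}=O(\epsilon)$ whenever $k_\alpha$ and $k_\beta$ stay apart.

By the continuity shown in Sec. III, $q\equiv k_l-k_r$ tends to zero with $\epsilon$, uniformly on compact subsets of $\operatorname{Re}w>0$, $\operatorname{Im}w\geq0$. Equations (9) and (14) give $\epsilon/M^0_{lr}=O(|q|+\epsilon)$. Then Eq. (17) gives $M_{lr}=M_{lr}^0[1+O(|q|+\epsilon)]\ne0$, and

$$
\frac{\epsilon}{M_{lr}}=\frac{v\,q}{\omega_rk_r}+O(|q|^2+\epsilon).\tag{18}
$$

Finally, we write $S_{--}=T-P$, where $T$ and $P$ are the two terms of $S_{\alpha\beta}$ in Eq. (11). Equation (18) gives $P=O(\epsilon|q|+\epsilon^2)$. The matrix $T=1+O(\epsilon)$ involves only the simple roots $k_\nu$, so it is analytic in $w$ and $\epsilon$.

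Away from thresholds, $P=O(\epsilon^2)$ and $S_{-+}=O(\epsilon)$. By Eq. (12), the term of $TT^\dagger$ linear in $\epsilon$ vanishes there, and by continuity it vanishes at all real $w>0$. Hence, uniformly,

$$
\mathcal N=-P-P^\dagger+O(\epsilon^2).\tag{19}
$$

## V. Emission spectra and photon flux

Let $w_0>0$ be a threshold of the medium on the right, with double root $k_0$. A subscript 0 denotes values at this point. The laboratory group velocity at $\omega_0$ equals $u$, and $K_2=d^2K/d\omega^2$ is nonzero there. The index change at $\omega_0$ is $\delta n=\epsilon h_0/2n_0+O(\epsilon^2)$.

Near $k_0$ the branch is $w\simeq w_0-b(k-k_0)^2$. On the left, its extremum is shifted to $w_0-\Delta$. From $J_0=0$ we have $k_0=v\omega_0h_0$, and $\partial_\epsilon D=-\omega_0^2h_0$ then gives $\rho_0\Delta=\epsilon\omega_0k_0/v+O(\epsilon^2)$. In laboratory quantities,

$$
\rho_0=\frac{2n_0\omega_0}{v},\qquad b=\frac{v^3K_2}{2},\qquad \Delta=v\,\omega_0\,\delta n+O(\delta n^2).\tag{20}
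$$

The interval $w_0-\Delta<w<w_0$ has a black hole horizon if $K_2>0$ and a white hole horizon if $K_2<0$. We describe both with one detuning variable, equal to $y=(w_0-w)/\Delta$ for $K_2>0$ and to $y=(w-w_0+\Delta)/\Delta$ for $K_2<0$. The horizon interval is then $0<y<1$.

We work in a small, fixed neighbourhood of $w_0$ and set $\eta=(|w-w_0|+\epsilon)^{1/2}$. Because the extremum is nondegenerate, the two nearby roots on the left are $k=\varphi(\xi,\epsilon)$, where $b\xi^2=w_0-\Delta-w$ and $\varphi=k_0+\xi+O(|\xi|^2+\epsilon)$ is real analytic. Setting $\epsilon=\Delta=0$ gives the roots on the right.

For a forward root, either $\xi$ is positive imaginary or $b\xi\leq0$. So $\xi_l$ and $\xi_r$ lie in the same closed quadrant, and $|\xi_l+\xi_r|$ is at least a constant times $\eta$. Since $\xi_l^2-\xi_r^2=-\Delta/b$, we find

$$
q=\xi_l-\xi_r+O(\epsilon)=O(\epsilon/\eta),\qquad J_r=-2\rho_0b\,\xi_r+O(\eta^2).\tag{21}
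$$

The coupling to the negative norm modes is described by the constants

$$
\mu_\nu=\frac{v\,\omega_\nu\,(k_0+k_\nu)\,F(k_0-k_\nu)}{k_0\,(\omega_0^2-\omega_\nu^2)\sqrt{J_\nu}},\qquad B=\sum_\nu|\mu_\nu|^2,\tag{22}
$$

evaluated at $w_0$ in the unperturbed medium. The denominator is nonzero, since $\omega_\nu=-\omega_0$ would imply $k_\nu=-k_0$ and hence $w_0=0$.

For the step, $B>0$. Indeed, at most one $\nu$ can have $k_\nu=-k_0$, and for $N=1$ the single term of $U$ in Eq. (16) cannot vanish. For other profiles we assume $B>0$, which excludes only coincidences with the zeros of $F$.

Equations (14) and (17) now give

$$
\frac{M_{l\nu}}{\sqrt{J_\nu}}=\frac{\epsilon\omega_0k_0}{v}\,[\mu_\nu+O(\eta)],\qquad
\frac{M_{\nu r}}{\sqrt{J_\nu}}=-\frac{\epsilon\omega_0k_0}{v}\,[\mu_\nu^*+O(\eta)].
$$

We insert these and Eq. (18) into Eq. (11), noting that $\eta|q|$ and $|q|^2$ are $O(\epsilon)$. The result is

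$$
S_{r\nu}=-\sqrt{J_r}\,[q\mu_\nu+O(\epsilon)],\qquad P_{\nu\nu'}=-\rho_0\Delta\,q\,\mu_\nu^*\mu_{\nu'}+O(\epsilon^2).
$$

With $J_r=O(\eta)$ and Eq. (19), it follows that

$$
I^r=BJ_r|q|^2+O(\epsilon^2),\qquad \mathcal N_{\nu\nu'}=2\rho_0\Delta\,(\operatorname{Re}q)\,\mu_\nu^*\mu_{\nu'}+O(\epsilon^2).\tag{23}
$$

Positive norm modes away from $k_0$ have $S_{\alpha\nu}=O(\epsilon)$. The outgoing mode near $k_0$ on the left therefore carries $\operatorname{tr}\mathcal N-I^r+O(\epsilon^2)$, where $I^r=0$ if $r$ does not propagate.

It remains to insert Eq. (21). Up to complex conjugation, $\xi_l-\xi_r=\sqrt{\Delta/|b|}\,(\sqrt y-\sqrt{y-1})$. We define $A=2\rho_0B/\sqrt{|b|}$ and

$$
\begin{aligned}
G_1(y)&=\begin{cases}\sqrt y,&0<y\le1,\\ \sqrt y\,\big(\sqrt y-\sqrt{y-1}\big)^2,&y>1,\end{cases}\\
G_2(y)&=\sqrt{y-1}\,\big(\sqrt y-\sqrt{y-1}\big)^2,\qquad y>1,
\end{aligned}\tag{24}
$$

with both functions zero elsewhere. Their sum is $G=\operatorname{Re}(\sqrt y-\sqrt{y-1})$. Uniformly in the neighbourhood of $w_0$, the spectra are

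$$
\begin{aligned}
I^{H}&=A\Delta^{3/2}\,G_1(y)+O(\delta n^2),\\
I^{H'}&=A\Delta^{3/2}\,G_2(y)+O(\delta n^2),\\
I^{\nu}&=A\Delta^{3/2}\,\frac{|\mu_\nu|^2}{B}\,G(y)+O(\delta n^2).
\end{aligned}\tag{25}
$$

Here $H$ is the Hawking mode and $H'$ is the other outgoing mode near $k_0$. In the notation of Ref. [8], $(H,H')$ is (*moR*, *uoL*) at the black hole and (*loL*, *moR*) at the white hole. All other modes carry $O(\delta n^2)$.

Equation (25) explains the common shape found in Ref. [8] and the shark fins of Ref. [10]. The Hawking spectrum rises as a square root, reaches a cusp where the horizon disappears, and then decays as $1/(4\sqrt y)$. The white hole peak has the mirror-image shape of the black hole peak. The medium and the profile set only the height and width.

A square-root onset is expected from Wigner's threshold law [19] and is familiar from acoustic analogues [20]. The rest of the shape reflects scattering at a potential step, a picture also used for classical probe light near group-velocity matching [21].

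Integrating $I^H\,dw/2\pi$ over the horizon interval gives $A\Delta^{5/2}/3\pi+O(\delta n^3)$. With Eq. (20), the flux from either horizon is

$$
\Phi_H=\frac{4\sqrt2}{3\pi}\,\frac{n_0\,B\,\omega_0^{7/2}}{\sqrt{|K_2|}}\;\delta n^{5/2}+O(\delta n^3).\tag{26}
$$

The exponent estimated in Ref. [8] is thus exactly $5/2$, and it is not special to a step. Over a propagation length $X$ the front emits $\Phi_HX/v$ such photons.

In the laboratory, the rate per unit time and frequency acquires the factor $|1-u/v_g|=|J/2\gamma K|$, where $v_g$ is the group velocity [6,7]. For the Hawking mode this factor is proportional to $\sqrt y$. For bounded $y$,

$$
I^H_{\rm lab}=\frac{2n_0\omega_0^3B}{\gamma}\,\delta n^2\;4\sqrt y\,G_1(y)+O(\delta n^{5/2}),\qquad y\simeq\frac{|K_2|(\omega-\omega_0)^2}{2\omega_0\,\delta n}.\tag{27}
$$

The function $4\sqrt y\,G_1$ equals 4 at $y=1$ and tends to 1 at large $y$. The laboratory spectrum of this mode therefore rises parabolically to four times its adjacent horizonless level. For weak fronts this contrast is independent of the medium and the profile.

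The coefficient in Eq. (26) diverges as $K_2\to0$, which suggests tuning the velocity. Let $\omega_0$ now be a zero-dispersion frequency, with group velocity $u_c$ and $K_3=d^3K/d\omega^3>0$. We put $b_3=v^4K_3/6$ and $\Delta=v\omega_0\delta n$, and choose

$$\gamma^2(u_c-u)=\lambda\,b_3^{1/3}\Delta^{2/3},\qquad 0<\lambda<3\cdot2^{-4/3},$$

with $\lambda$ fixed. Write $k=k_0+(\Delta/b_3)^{1/3}z$, and let $w_c$ be the frequency of the right branch at $k_0$. Taylor expansion of the two branches gives, up to $O(\epsilon^{1/3})$,

$$(w-w_c)/\Delta=\lambda z_r-z_r^3=\lambda z_l-z_l^3-1 .$$

The mode $r$ propagates for $|z_r|<\sqrt{\lambda/3}$. This interval has frequency width $4(\lambda/3)^{3/2}\Delta<\Delta$. So $z_l$ is nonreal throughout, and the entire subluminal interval has a black hole horizon.

Equations (17) and (18) are uniform in $u$, and now $q$ is of order $\epsilon^{1/3}$. They again give $I^r=J_r|q|^2[B+o(1)]$, with $J_r\simeq\rho_0b_3^{1/3}\Delta^{2/3}(\lambda-3z_r^2)$. Integration yields

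$$
\Phi_H=\frac{\rho_0B\,\Delta^{7/3}}{2\pi\,b_3^{1/3}}\left[\int_{-\sqrt{\lambda/3}}^{\sqrt{\lambda/3}}(\lambda-3z^2)^2\,|z_l-z|^2\,dz+o(1)\right],\tag{28}
$$

where $z_l$ is the root of $z_l^3-\lambda z_l+1=z^3-\lambda z$ in the upper half plane. The integral is positive. A tuned front thus emits a horizon flux of order $\delta n^{7/3}$, which exceeds Eq. (26) for sufficiently weak fronts.

## VI. Total emission rate

We now ask whether the horizon peaks add photons to the total emission. We fix $u$ and a window $0<w_1\le w\le w_2$ whose ends are not thresholds of the unperturbed medium. The pair rate and the vacuum decay rate in this window are

$$
\Phi_{\rm tot}=\int_{w_1}^{w_2}\frac{dw}{2\pi}\operatorname{tr}\mathcal N,\qquad
\Gamma=\int_{w_1}^{w_2}\frac{dw}{2\pi}\ln\det(1+\mathcal N).\tag{29}
$$

At each frequency the output is a product of two-mode squeezed states, whose occupations are the eigenvalues of $\mathcal N$. The probability of emitting no pair therefore decays as $e^{-\Gamma\tau}$.

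We use a contour argument of the kind behind Bode's integral and the Barnett–Loudon sum rule [22,23]. Consider a thin rectangle in the upper half $w$ plane with base $[w_1,w_2]$ and a height independent of $\epsilon$. On it, the roots $k_\nu$ are simple, holomorphic and separated from the forward roots. The forward roots are holomorphic inside and continuous up to the base.

The elements $M_{\alpha\beta}$ are holomorphic in $w$, $k_\alpha$, $k_\beta$ and $\epsilon$. They are built from the amplitudes (5) and the propagator of Eq. (2) across $[-d,d]$, which is entire in $w$ and $\epsilon$.

By Eq. (18), $M_{lr}\ne0$ and $S_{--}=1+O(\epsilon)$ on the closed rectangle. Thus $\ln\det S_{--}$ is holomorphic inside and continuous on the boundary. Since $\det(1+\mathcal N)=|\det S_{--}|^2$ on the base, Cauchy's theorem gives

$$
\Gamma=\frac1\pi\operatorname{Re}\int_{\mathcal C}\ln\det S_{--}\,dw ,\tag{30}
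$$

where $\mathcal C$ runs from $w_1$ to $w_2$ along the other three sides.

On $\mathcal C$ the forward root is simple at $\epsilon=0$, and $M_{lr}=J_r+O(\epsilon)$ stays away from zero. By the implicit function theorem and compactness, the integrand is holomorphic in $\epsilon$ on a disc independent of $w\in\mathcal C$. This proves the sum rule: *for small $\epsilon$, the vacuum decay rate is a convergent power series in $\epsilon$, whatever horizons the window contains.*

To pass to the pair rate, we assume that all thresholds in the window are double roots and label them by $j$. Equations (21) and (23) give $\operatorname{tr}\mathcal N=O(\epsilon^2/\eta)$ near each threshold, and $\operatorname{tr}\mathcal N=O(\epsilon^2)$ elsewhere. The bound $1/\eta\le|w-w_0|^{-1/2}$ is integrable. Hence $\Gamma=\Gamma_2\epsilon^2+\Gamma_3\epsilon^3+\cdots$, and dominated convergence gives

$$
\Gamma_2=\int_{w_1}^{w_2}\frac{dw}{2\pi}\sum_{\beta,\nu}\frac{|F(k_\beta-k_\nu)|^2}{|J_\beta|\,J_\nu}\left[\frac{\omega_\beta\omega_\nu(k_\beta+k_\nu)}{\omega_\beta^2-\omega_\nu^2}\right]^2 .\tag{31}
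$$

Here $\beta$ runs over the propagating positive norm modes of the unperturbed medium. This is the Born rate.

Expanding the logarithm in Eq. (29) gives

$$
\Phi_{\rm tot}-\Gamma=\frac1{4\pi}\int_{w_1}^{w_2}\operatorname{tr}\mathcal N^2\,dw+O(\epsilon^{11/2}),
$$

where the error comes from integrating $\epsilon^6/\eta^3$. Near a threshold, Eq. (23) gives $\operatorname{tr}\mathcal N^2=A^2\Delta^3G(y)^2+O(\epsilon^4/\eta)$. At large $y$ we have $G^2=1/(4y)+O(y^{-2})$, and $y$ ranges up to order $1/\epsilon$. The remaining frequencies contribute $O(\epsilon^4)$. Therefore

$$
\Phi_{\rm tot}=\Gamma_2\,\epsilon^2+\Gamma_3\,\epsilon^3+\frac{1}{16\pi}\sum_jA_j^2\Delta_j^4\,\ln\frac1\epsilon+O(\epsilon^4).\tag{32}
$$

There is no term of order $\delta n^{5/2}$ or $\delta n^{7/2}$. The leading horizon flux (26) is cancelled by an opposite term in the emission at horizonless frequencies. The line shape gives a separate check of this cancellation:

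$$
\int_0^{y_1}\Big[G(y)-\frac1{2\sqrt y}\Big]dy=\tfrac23\big[y_1^{3/2}-(y_1-1)^{3/2}\big]-\sqrt{y_1}\;\longrightarrow\;0\qquad(y_1\to\infty).
$$

The peak has the same area as the divergent Born spectrum $1/(2\sqrt y)$ that it replaces.

The exponent $5/2$ thus belongs to the horizon interval alone. If the emission into *moR* is integrated over the whole subluminal interval at fixed $u$, the same dominated convergence gives the term $\beta=r$ of Eq. (31). That flux scales as $\delta n^2$.

## VII. Conclusion

We have solved the scattering at a moving index step in a multi-resonance dielectric in closed form, Eqs. (11) and (14). For weak fronts, the spectral shape and the power law found numerically in Ref. [8] follow with explicit coefficients and controlled remainders. They hold at both types of horizon and for any profile of finite width.

Three predictions are relevant to experiments. The laboratory spectrum of the Hawking mode peaks at four times its adjacent horizonless level. Tuning the front to the zero-dispersion point changes the horizon flux from order $\delta n^{5/2}$ to order $\delta n^{7/3}$. At fixed velocity, the total pair rate follows an ordinary power series up to a term $\delta n^4\ln(1/\delta n)$. A weak horizon should therefore be sought in the resolved spectrum, because to leading order it only redistributes the emission.

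The weak-front results concern the lossless one-dimensional model at comoving frequencies bounded away from zero, with the profile held fixed as $\delta n\to0$. For a wide, smooth front, $B$ is small and the asymptotic regime may require very small $\delta n$. The crossover to the thermal emission of slowly varying fronts [14], and pulses with two interacting horizons, are not treated here.
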